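\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pr}{pr}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}

\newcommand{\parag}[1]{\paragraph{\sc{#1.}} }

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{A short proof of the semi-continuity of the algebraic dimension of compact complex manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\parag{Abstract}
We deduce Barlet's two semi-continuity theorems for the algebraic dimension from Grauert's theorems on direct images and the maximum principle. No cycle space, hermitian metric or volume estimate is used. The argument applies to every smooth family over a disc in which one fibre satisfies $b_1 = 2h^{0,1}$.\\

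AMS Classification 2020 : 32G05-32A20-32J10-32U05

\section{Statement of results.}

This Note gives a new proof of the results of D. Barlet [B.14], which extend to all values of the algebraic dimension two theorems of D. Popovici [P.13] on limits of projective manifolds. Barlet follows a family of divisors up to the central fibre. This requires the relative cycle space, its Kodaira maps, a bound for volumes and Bishop's theorem. We follow a line bundle instead, and nothing has to be estimated.\\

A {\bf family} will be a proper holomorphic submersion $\pi : \cX \to D$, with connected fibres $X_t$ of dimension $n$, from a complex manifold onto an open disc $D \subset \C$ centred at $0$. We put $D^* := D \setminus \{0\}$, and $\cX_U := \pi^{-1}(U)$ for $U \subset D$. For a compact connected complex manifold $X$ we write $a(X)$ for the algebraic dimension, $b_1(X)$ for the first Betti number, and $h^{0,1}(X) := \dim H^1(X, \cO)$. An integer $a \geq 1$ is fixed throughout.

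\begin{thm}\label{barlet}{\rm [B.14, theorems 1.0.1 and 1.0.2]}
Consider a family such that $X_t$ is K\"ahler and $a(X_t) \geq a$ for all $t \in D^*$. Then $a(X_0) \geq a$ in each of the following cases:
\begin{enumerate}[a)]
\item the function $t \mapsto h^{0,1}(X_t)$ is constant on $D$;
\item $X_0$ carries a smooth real closed $(2n-2)$-form with positive definite component of type $(n-1,n-1)$.
\end{enumerate}
\end{thm}

Both cases are contained in the next statement, which is the one we prove.

\begin{thm}\label{main}
Consider a family such that
\begin{enumerate}[i)]
\item $b_1(X_t) = 2h^{0,1}(X_t)$ for at least one $t \in D$;
\item $a(X_t) \geq a$ for uncountably many $t \in D$.
\end{enumerate}
Then $a(X_t) \geq a$ for every $t \in D$.
\end{thm}

\parag{Some remarks}
\begin{enumerate}
\item Proofs that a) and b) are superfluous have been put forward in [P.10], [B.17] and, most recently, by S. Rao [R.24]. All three bound the volume of divisors for Gauduchon metrics and then work in the relative cycle space. Manifolds satisfying the $\partial\bar\partial$-lemma, in particular Moishezon manifolds, have $b_1 = 2h^{0,1}$. So theorem \ref{main} also contains theorems 1.3 and 1.5 of [R.24]. Condition i) cannot be dropped, as the class VII surfaces of [F-P.10] show.

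\item Section 2 is an adaptation of classical arguments. The semi-continuity of the growth of $h^0(L^k)$ is due to Lieberman and Sernesi [L-S.77]; for the algebraic dimension when all fibres are K\"ahler, see [F-P.10, proposition 4.1]. The plan of constructing a line bundle on $\cX$ by killing a torsion section of $R^2\pi_*\cO$ is that of Rao and Tsai [R-T.21], who treat the case $a = n$.

\item The work closest to section 3 is M.-L. Li's [L.26, proposition 3.4]. It proves our proposition \ref{extension} for K\"ahler fibres, and lowers the order of torsion by the same connecting map. Li uses smooth families of Gauduchon metrics, the ``phase estimate'' for masses of Rao and Li ([R.24], [L.26, lemma 3.2]), and the duality between Bott--Chern and Aeppli cohomology. That estimate already rests on the change of sign of $t^{-N}$ around $0$. The new point here is that the maximum principle replaces all three tools: we let $t$ tend to $0$ along two rays on which $t^N$ has opposite signs, and add the two plurisubharmonic limits. In case a) even this step is not needed.

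\item Theorem \ref{barlet} is quoted in the form of [B.14]. The journal version [B.15] allows other parameter spaces and has a local variant of b) with no K\"ahler hypothesis; we do not discuss these variants.
\end{enumerate}

\section{Line bundles with many sections.}

Line bundles are holomorphic, and Chern classes are integral. Apart from basic facts on sheaves and on plurisubharmonic functions, we use the following classical results.

\begin{enumerate}
\item[(S)] {\it Siegel's lemma} [M-M.07, lemma 2.2.6]. For a line bundle $L$ on a compact connected complex manifold there is a constant $C$ such that $h^0(L^k) \leq C k^{\rho_k}$ whenever $k \geq 1$ and $h^0(L^k) \neq 0$. Here $\rho_k$ is the generic rank of the meromorphic map defined by the sections of $L^k$.
\item[(G1)] {\it Grauert's coherence theorem} [G-R.84, ch.~10]. For a family, $R^2\pi_*\cO$ is coherent. Hence $H^2(\cX_U, \cO) = \Gamma(U, R^2\pi_*\cO)$ for every open $U \subset D$, by theorem B and the Leray spectral sequence.
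\item[(G2)] {\it Grauert's semi-continuity theorem} [G-R.84, 10.5.4]. If $Y \to S$ is a proper holomorphic submersion of complex manifolds and $L$ is a line bundle on $Y$, the sets $\{s \in S : h^q(Y_s, L) \geq m\}$ are closed and analytic.
\item[(O)] {\it Open mapping theorem} [D.12, ch.~II, (5.7)]. A non constant holomorphic function on an irreducible analytic set is open.
\end{enumerate}

\subsection{Absolute case.}

Let $X$ be a compact connected complex manifold.

\begin{defn}
A line bundle $L$ on $X$ is {\bf large} if $h^0(X, L^k) \geq \binom{k+a}{a}$ for all $k \geq 1$.
\end{defn}

\begin{lemma}\label{large}
We have $a(X) \geq a$ if and only if $X$ carries a large line bundle.
\end{lemma}

\parag{Proof} Let $f_1, \dots, f_a$ be algebraically independent meromorphic functions and $E$ the sum of their polar divisors. The monomials of degree $\leq k$ in the $f_j$ are linearly independent sections of $\cO(kE)$, so $\cO(E)$ is large. Conversely, if $L$ is large, (S) gives $\rho_k \geq a$ for $k \gg 1$. So there are $a$ quotients of sections of $L^k$ whose differentials are independent at some point, and they are algebraically independent. $\hfill \blacksquare$\\

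Let $\mathcal{H}$ be the sheaf of real pluriharmonic functions. Its global sections on $X$ are constant. So the exact sequence $0 \to \R \to \cO \xrightarrow{\im} \mathcal{H} \to 0$ gives an exact sequence
\begin{equation}\label{real}
0 \to H^1(X, \R) \to H^1(X, \cO) \xrightarrow{\im} H^1(X, \mathcal{H}).
\end{equation}
A class in $H^1(X, \cO)$ will be called {\bf real} if it comes from $H^1(X, \R)$. We see that $b_1(X) \leq 2h^{0,1}(X)$, with equality if and only if every class is real.

\subsection{The relative case.}

Consider a family satisfying condition i) of theorem \ref{main}. By Ehresmann's theorem, restriction identifies the cohomology of $\cX$ with constant coefficients with that of each fibre. Put
$$ D' := \{ t \in D : b_1(X_t) = 2h^{0,1}(X_t) \}. $$
Its complement $\{t : 2h^{0,1}(X_t) > b_1(\cX)\}$ is analytic by (G2), hence closed and discrete in $D$.

Let $V := H^1(\cX, \C)$. Represent a basis of $H^1(\cX, \R)$ by real \v{C}ech cocycles on one open cover. Each $v \in V$ is then represented by a locally constant cocycle $(v_{\alpha\beta})$, which depends linearly on $v$ and is real when $v$ is real. The functions $\exp(2i\pi v_{\alpha\beta})$ define a holomorphic line bundle on $\cX \times V$; let $P_v$ be its restriction to $\cX \times \{v\}$. We have $c_1(P_v) = 0$, and the isomorphism class of $P_v$ depends only on $v$ modulo the lattice $H^1(\cX, \Z)$.

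Fix a compact set $K \subset H^1(\cX, \R)$ whose translates by this lattice cover $H^1(\cX, \R)$. For $t \in D'$ every class in $H^1(X_t, \cO)$ is real, so the exponential sequence gives:
\begin{enumerate}
\item[$(*)$] {\it For $t \in D'$, two line bundles on $X_t$ with the same Chern class differ by a factor $P_v|_{X_t}$ with $v \in K$.}
\end{enumerate}

For $c \in H^2(\cX, \Z)$, let $T(c)$ be the set of $t \in D$ such that $X_t$ carries a large line bundle with Chern class $c$.

\begin{prop}\label{propagation}
Let $U \subset D$ be a connected open set such that $c$ is, on $\cX_U$, the Chern class of a line bundle $L$. If $T(c) \cap U$ is uncountable, then $U \subset T(c)$.
\end{prop}

\parag{Proof} By (G2), the set
$$ Z := \{ (t, v) \in U \times V : (L \otimes P_v)|_{X_t} \ \text{is large} \} $$
is an intersection of closed analytic sets, so it is closed and analytic. Let $\pr$ be the projection to $U$. The set $T := \pr\big(Z \cap (U \times K)\big)$ is contained in $T(c)$, and it is closed in $U$ because $K$ is compact. The open set $U' := U \cap D'$ is connected and dense in $U$, and $(*)$ shows that
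$$ T \cap U' = \pr(Z) \cap U' = T(c) \cap U'. $$

Let $A$ be the set of accumulation points of $T$ in $U'$. It is closed in $U'$, and it is not empty since $T \cap U'$ is uncountable. Given $s \in A$, choose points $(t_\nu, v_\nu) \in Z$, with $t_\nu \neq s$ and $v_\nu \in K$, converging to a point $(s, v)$. The irreducible components of $Z$ form a locally finite family, so one of them contains infinitely many of these points, and therefore also $(s,v)$. On this component $\pr$ is not constant. By (O), $\pr(Z)$ is a neighbourhood of $s$, and then so are $T$ and $A$.

Thus $A = U'$. As $T$ is closed in $U$, we get $T = U$. $\hfill \blacksquare$

\section{A sufficient condition for the extension of a Chern class.}

We keep the notation of paragraph 2.2. A plurisubharmonic (psh) function is not allowed to be identically $-\infty$ on a non empty open set. We begin with a form of the usual compactness property of such functions.

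\begin{lemma}\label{limit}
Let $(W_\alpha)$ be a locally finite open cover of $\cX$, and let $g_{\alpha\beta}$ be continuous real functions on $W_\alpha \cap W_\beta$. Say that $t \in D$ is solvable if there are psh functions $u_\alpha$ on $W_\alpha \cap X_t$ with $u_\alpha = u_\beta + g_{\alpha\beta}$ on the intersections. If a sequence of solvable points $t_\nu$ tends to $0$, then $0$ is solvable.
\end{lemma}

\parag{Proof} Let $(u^\nu_\alpha)$ be a solution on $X_{t_\nu}$. Take a partition of unity $(\chi_\gamma)$ subordinate to the cover, and put $\varphi_\alpha := \sum_\gamma \chi_\gamma g_{\alpha\gamma}$, a continuous function on $W_\alpha$. On $X_{t_\nu}$ we have $u^\nu_\alpha - \varphi_\alpha = \sum_\gamma \chi_\gamma u^\nu_\gamma$. So these differences glue to an upper semi-continuous function $\psi^\nu$ on $X_{t_\nu}$. Subtracting the same constant from all the $u^\nu_\alpha$, we may assume that the maximum of $\psi^\nu$ is $0$. Let $x_\nu$ be a point where it is attained.

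For $x \in W_\alpha \cap X_0$ define
$$ u_\alpha(x) := \limsup_{\nu \to \infty, \ y \to x, \ y \in X_{t_\nu}} u^\nu_\alpha(y). $$
As $g_{\alpha\beta}$ is continuous, $u_\alpha = u_\beta + g_{\alpha\beta}$. Take local coordinates $(z, t)$ on a product $B \times \{|t| < \varepsilon\}$, relatively compact in $W_\alpha$, where $B$ is a ball. Since $u^\nu_\alpha \leq \varphi_\alpha$, the functions $u^\nu_\alpha(\cdot, t_\nu)$ are uniformly bounded above on $B$ for $\nu \gg 1$. By definition, $u_\alpha$ is the decreasing limit, as $m \to \infty$, of the upper regularizations
$$ \big( \sup_{\nu \geq m} u^\nu_\alpha(\cdot, t_\nu) \big)^*, $$
which are psh. So on $B$ the function $u_\alpha$ is either psh or identically $-\infty$ (see [D.12, ch.~I, \S 5]).

It follows that the set of points near which the $u_\alpha$ are identically $-\infty$ is open and closed in $X_0$. As $\pi$ is proper, the sequence $(x_\nu)$ has a cluster point $x \in X_0$, and there $u_\alpha(x) = \varphi_\alpha(x)$ is finite. Since $X_0$ is connected, this set is empty. $\hfill \blacksquare$

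\begin{prop}\label{extension}
Assume that $D^* \subset D'$, and let $c \in H^2(\cX, \Z)$ be such that
\begin{enumerate}[i)]
\item on $\cX_{D^*}$, $c$ is the Chern class of a line bundle;
\item for each $t \in D^*$, some line bundle on $X_t$ with Chern class $c$ has a non zero section.
\end{enumerate}
Then $c$ is the Chern class of a line bundle on $\cX$.
\end{prop}

\parag{Proof} Let $\eta \in H^2(\cX, \cO)$ be the image of $c$. By the exponential sequence, we have to show that $\eta = 0$. By (G1) and i), $\eta$ is a section of a coherent sheaf on $D$ which vanishes on $D^*$, so it is killed by a power of $t$. It is therefore enough to prove that $t^N \eta = 0$, with $N \geq 1$, implies $t^{N-1}\eta = 0$.

Choose a locally finite open cover $(W_\alpha)$ of $\cX$ so fine that the $v_{\alpha\beta}$ are defined on it, that $c$ is represented by an integral cocycle $(c_{\alpha\beta\gamma})$, and that
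\begin{equation}\label{cochain}
f_{\alpha\beta} + f_{\beta\gamma} + f_{\gamma\alpha} = t^N c_{\alpha\beta\gamma}
\end{equation}
for an alternating cochain of holomorphic functions $f_{\alpha\beta}$. On $X_0$ this cochain is a cocycle. Let $\xi \in H^1(X_0, \cO)$ be its class. By (\ref{cochain}), the connecting map of the exact sequence
$$ 0 \to \cO_{\cX} \xrightarrow{\ t\ } \cO_{\cX} \to \cO_{X_0} \to 0 $$
sends $\xi$ to $t^{N-1}\eta$. This map kills the restrictions of classes in $H^1(\cX, \cO)$. In particular it kills the real classes, because $H^1(X_0, \R) = H^1(\cX, \R)$. So it remains to prove the following.

\parag{Claim} The class $\xi$ is real.

\parag{Proof of the claim} Let $t \in D^*$. By (\ref{cochain}), the functions $\exp(2i\pi t^{-N} f_{\alpha\beta})$ define a line bundle on $X_t$ with Chern class $c$. By ii) and $(*)$, there are $v \in K$ and holomorphic functions $\sigma_\alpha$ on $W_\alpha \cap X_t$, not all zero, such that
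$$ \sigma_\alpha = \exp\big(2i\pi (t^{-N} f_{\alpha\beta} + v_{\alpha\beta})\big)\, \sigma_\beta . $$
As $X_t$ is connected, the functions $u_\alpha := \frac{|t|^N}{2\pi} \log |\sigma_\alpha|$ are psh. The $v_{\alpha\beta}$ are real, so they disappear when we take absolute values, and we obtain
$$ u_\alpha = u_\beta + \im f_{\alpha\beta} \quad \text{if } t^N < 0, \qquad\quad u_\alpha = u_\beta - \im f_{\alpha\beta} \quad \text{if } t^N > 0 . $$
Since $N \geq 1$, both cases occur for $t$ arbitrarily close to $0$. Lemma \ref{limit}, applied twice, gives psh functions $u^+_\alpha$ and $u^-_\alpha$ on $W_\alpha \cap X_0$ with
$$ u^\pm_\alpha = u^\pm_\beta \pm \im f_{\alpha\beta} . $$
The sums $u^+_\alpha + u^-_\alpha$ glue to a psh function on the compact connected manifold $X_0$. By the maximum principle it is a finite constant. Hence $u^+_\alpha$ and $-u^+_\alpha$ are both psh, that is, $u^+_\alpha$ is pluriharmonic. So the cocycle $\im f_{\alpha\beta} = u^+_\alpha - u^+_\beta$ is a coboundary in $\mathcal{H}$ on $X_0$, and $\xi$ is real by (\ref{real}). This proves the claim and the proposition. $\hfill \blacksquare$

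\parag{Remark} If $0 \in D'$, every class in $H^1(X_0, \cO)$ is real and the claim is automatic. In case a) of theorem \ref{barlet} we have $D' = D$, so in that case neither lemma \ref{limit} nor the proof of the claim is needed.

\section{Proofs of the two theorems.}

\parag{Proof of theorem \ref{main}} The group $H^2(\cX, \Z)$ is countable. By lemma \ref{large} and hypothesis ii), we can fix a class $c$ in it such that $T(c)$ is uncountable. Let $\eta \in H^2(\cX, \cO) = \Gamma(D, R^2\pi_*\cO)$ be its image. For $s \in T(c)$ the restriction of $\eta$ to $X_s$ is zero, so $\eta$ is divisible by $t - s$, in view of the exact sequence
$$ H^2(\cX, \cO) \xrightarrow{\ t-s\ } H^2(\cX, \cO) \to H^2(X_s, \cO). $$

Let $U$ be the set of points of $D'$ near which the coherent sheaf $R^2\pi_*\cO$ is locally free. Its complement in $D$ is closed and discrete, so $U$ is connected. On $U$, $\eta$ is a holomorphic section of a vector bundle with uncountably many zeros, hence it vanishes. So $c$ is the Chern class of a line bundle on $\cX_U$, and proposition \ref{propagation} gives $U \subset T(c)$.

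Now let $s \in D \setminus U$, and let $\Delta \subset D$ be a disc centred at $s$ with $\Delta \setminus \{s\} \subset U$. A large line bundle has a non zero section. So proposition \ref{extension} applies to the family over $\Delta$, with the coordinate $t - s$, and shows that $c$ is the Chern class of a line bundle on $\cX_\Delta$. Proposition \ref{propagation} then gives $\Delta \subset T(c)$.

Thus $T(c) = D$, and lemma \ref{large} yields $a(X_t) \geq a$ for every $t \in D$. $\hfill \blacksquare$

\parag{Proof of theorem \ref{barlet}} A compact K\"ahler manifold satisfies $b_1 = 2h^{0,1}$ by Hodge theory, and $D^*$ is uncountable. So theorem \ref{main} applies in both cases. $\hfill \blacksquare$

\section{References}

\begin{enumerate}

\item[{[B.14]}] Barlet, D. {\it Two semi-continuity results for the algebraic dimension of compact complex manifolds}, arXiv:1404.1870, version of April 2014.

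\item[{[B.15]}] Barlet, D. Same title, J. Math. Sci. Univ. Tokyo 22 (2015), pp.39-54.

\item[{[B.17]}] Barlet, D. {\it Gauduchon's form and compactness of the space of divisors}, arXiv:1705.01743.

\item[{[D.12]}] Demailly, J.-P. {\it Complex analytic and differential geometry}, online book, 2012.

\item[{[F-P.10]}] Fujiki, A. and Pontecorvo, M. {\it Non-upper-semicontinuity of algebraic dimension for families of compact complex manifolds}, Math. Ann. 348 (2010), pp.593-599; arXiv:0903.4232.

\item[{[G-R.84]}] Grauert, H. and Remmert, R. {\it Coherent analytic sheaves}, Grundlehren Math. Wiss. 265, Springer, 1984.

\item[{[L.26]}] Li, M.-L. {\it Smooth limits of compact K\"ahler manifolds with vanishing first Chern class, I}, arXiv:2611.11925.

\item[{[L-S.77]}] Lieberman, D. and Sernesi, E. {\it Semicontinuity of $L$-dimension}, Math. Ann. 225 (1977), pp.77-88.

\item[{[M-M.07]}] Ma, X. and Marinescu, G. {\it Holomorphic Morse inequalities and Bergman kernels}, Progress in Math. 254, Birkh\"auser, 2007.

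\item[{[P.10]}] Popovici, D. {\it Limits of Moishezon manifolds under holomorphic deformations}, arXiv:1003.3605.

\item[{[P.13]}] Popovici, D. {\it Deformation limits of projective manifolds: Hodge numbers and strongly Gauduchon metrics}, Invent. Math. 194 (2013), pp.515-534.

\item[{[R.24]}] Rao, S. {\it Upper semicontinuity of algebraic dimension}, arXiv:2407.02022, revised version.

\item[{[R-T.21]}] Rao, S. and Tsai, I-H. {\it Deformation limit and bimeromorphic embedding of Moishezon manifolds}, Commun. Contemp. Math. 23 (2021); arXiv:1901.10627.

\end{enumerate}

\end{document}
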